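\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\x}{{\mathsf x}}
\newcommand{\cv}{\circledast}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Markov convolutions]{Convolutions realized by Markov transition probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all convolutions that are realized by scale invariant Markov transition probabilities with linear regressions and with smooth dependence on moments. They are exactly the high temperature convolutions, a one-parameter family which joins the classical convolution to the free one. We characterize the corresponding L\'evy processes, including the classical versions of free L\'evy processes, by their conditional moments. No such convolution produces a $q$-Meixner process with $0<|q|<1$.
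\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Adding an independent random variable is one step of a Markov chain. Biane \cite{Biane} discovered that the same is true of free addition: there are transition probabilities which carry $\mu$ to $\mu\boxplus\nu$ and satisfy the Chapman--Kolmogorov equations. Bryc and Weso{\l}owski \cite{BW05} asked how the resulting Markov processes can be recognized within classical probability, and proposed to look for a framework that contains both these processes and the L\'evy processes. From linear regressions and quadratic conditional variances they obtained the $q$-Meixner processes, which later grew into the five-parameter family of quadratic harnesses \cite{BMW,BW10}. These families are finite-dimensional, so they contain few of the classical or free L\'evy processes. They also leave open whether any convolution stands behind the intermediate values of $q$.

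The known $q$-convolutions \cite{Nica,Ans01} are defined on moment sequences, and the first of them does not preserve positivity \cite{Oravecz}. An obstruction to defining a $q$-convolution through $q$-Gaussian operators was found in \cite{LM}. Speicher \cite{Speicher} and Muraki \cite{Muraki} classified the universal notions of independence, but a convolution need not come from one of them. A different interpolation, the high temperature convolution, arose in random matrix theory in the work of Benaych-Georges, Cuenca and Gorin \cite{BCG} and of Mergny and Potters \cite{MP}. The question of its positivity is the subject of a recent paper of Mergny \cite{Mergny}, and we claim no novelty on that point.

In this paper we take the conclusion of Biane's theorem, together with linearity of regression, as the definition of a convolution. Our main result, Theorem \ref{T1}, lists all convolutions that satisfy this definition. There is exactly one for each $p\in[0,1]$. The value $p=1$ gives sums of independent random variables, $p=0$ gives Biane's transition probabilities, and $0<p<1$ gives the high temperature convolution with parameter $(1-p)/p$. Thus Biane's theorem extends to the high temperature convolutions, and under our assumptions to nothing else. We do not assume commutativity or the existence of cumulants; both are consequences.

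For each $p$ there is an infinite-dimensional family of Markov processes with linear regressions, indexed by a L\'evy--Khinchin measure (Proposition \ref{P-LK}). Theorem \ref{T2} characterizes these processes by their conditional moments. For $p=0$ it answers the question of \cite{BW05} for free L\'evy processes with exponential moments. Among processes with linear regressions and monic polynomial conditional moments, Biane's processes are those for which
$$
E\,\frac{f(X_t,t)-f(X_t',t)}{X_t-X_t'}
$$
does not depend on $t$ whenever $f(X_t,t)$ is a polynomial martingale; here $X'$ is an independent copy of $X$. Finally, Theorem \ref{T3} shows that the $q$-Meixner processes with $0<|q|<1$, including the classical version of the $q$-Brownian motion \cite{BKS}, do not come from any Markov convolution.

\subsection{Assumptions}
Let $\calP$ be the set of compactly supported probability measures on $\R$. We write $\mu(f)=\int f\,d\mu$ and $m_n(\mu)=\mu(x^n)$, and we denote by $\mu^{(\lambda)}$ the image of $\mu$ under $x\mapsto\lambda x$.

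Suppose that to all $\mu,\nu\in\calP$ we assign a measure $\mu\cv\nu\in\calP$ and a transition probability $K_{\mu,\nu}(x,dy)$. We think of $K_{\mu,\nu}$ as a step of type $\nu$, made by a chain whose present law is $\mu$. All conditions on $K_{\mu,\nu}(x,\cdot)$ are required only for $\mu$-almost all $x$.

We assume that the steps realize the operation $\cv$:
\begin{equation}\label{A1}
\mu\cv\nu=\int K_{\mu,\nu}(x,\cdot)\,\mu(dx),\qquad \delta_0\cv\nu=\nu,\qquad K_{\mu,\delta_0}(x,\cdot)=\delta_x .
\end{equation}
Two consecutive steps combine into one:
\begin{equation}\label{CK}
\int K_{\mu\cv\nu,\rho}(y,\cdot)\,K_{\mu,\nu}(x,dy)=K_{\mu,\nu\cv\rho}(x,\cdot).
\end{equation}
The rule does not depend on the unit of length:
\begin{equation}\label{SC}
K_{\mu^{(\lambda)},\nu^{(\lambda)}}(\lambda x,\lambda A)=K_{\mu,\nu}(x,A),\qquad \lambda>0.
\end{equation}
For every $n$ there are $k=k(n)$ and $F_n\in C^\infty(\R^{2k+1})$ such that
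\begin{equation}\label{SM}
\int y^nK_{\mu,\nu}(x,dy)=F_n\big(x,m_1(\mu),\dots,m_k(\mu),m_1(\nu),\dots,m_k(\nu)\big).
\end{equation}
We call $(\cv,K)$ a \emph{Markov convolution} if \eqref{A1}--\eqref{SM} hold. Integrating \eqref{CK} we see that $\cv$ is associative, with identity $\delta_0$. We write $\nu^{\cv N}$ for its powers.

The last assumption says that two steps of the same type contribute equally, on average, to their sum. Let $S_0,S_1,S_2$ be the Markov chain with initial law $\mu$ and transitions $K_{\mu,\nu}$ and $K_{\mu\cv\nu,\nu}$. We say that $(\cv,K)$ has \emph{linear regressions} if for all $\mu,\nu\in\calP$
\begin{equation}\label{LR}
E(S_1|S_0,S_2)=\tfrac12(S_0+S_2).
\end{equation}
This is the simplest instance of the harness condition used in \cite{BW05}.

\section{Conditional moments}
In this section we show that the assumptions determine all conditional moments up to one constant.

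All operators act on $\R[x]$, and $\x$ denotes multiplication by $x$. We write $[x^j]f$ for the coefficient of $x^j$ in $f$, and $H_{j,n}=[x^j]Hx^n$. An operator $T$ is \emph{unipotent} if $Tx^n$ is monic of degree $n$ for every $n$. In this case
\begin{equation}\label{TH}
T\x T^{-1}=\x+H,\qquad Tf=f(\x+H)1,
\end{equation}
where $H$ does not raise degrees. Conversely, each such $H$ defines a unipotent $T$ by \eqref{TH}. The use of such operators to encode linear regressions comes from \cite{BMW,BW15}.

The coefficient $[x^i](\x+H)^N1$ is the total weight of $N$-step paths from $0$ to $i$, where a \emph{rise} $n\to n+1$ has weight $1$, and a \emph{fall} $n\to j$, of size $n-j\ge0$, has weight $H_{j,n}$. The only such path from $0$ to $0$ with a single fall has weight $H_{0,N-1}$.

We give degree $1$ to $x$ and degree $j$ to the $j$-th moment; homogeneity of polynomials refers to this grading. A linear functional on $\R[x]$ is \emph{positive} if it is non-negative on non-negative polynomials. By the Cauchy--Schwarz inequality, a positive functional that vanishes at $1$ is zero.

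\begin{lemma}\label{L-poly}
For a Markov convolution, $F_n$ can be taken to be a homogeneous polynomial of degree $n$. The operators $K_{\mu,\nu}:x^n\mapsto F_n$ are unipotent, and map non-negative polynomials to polynomials that are non-negative on all of $\R$. With $T_\nu=K_{\delta_0,\nu}$ we have
\begin{equation}\label{KT}
(T_\nu f)(0)=\nu(f),\qquad K_{\mu,\nu}=T_\mu^{-1}T_{\mu\cv\nu}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{SC} and continuity, for $x$ in the support of $\mu$ we have
$$F_n(\lambda x,\lambda m_1(\mu),\dots,\lambda^km_k(\nu))=\lambda^nF_n(x,m_1(\mu),\dots,m_k(\nu)).$$
Differentiating $n$ times at $\lambda=0$, we see that $F_n$ can be replaced by the part of degree $n$ of its Taylor series.

For each $k$, the vectors $(m_1,\dots,m_k)$ of measures in $\calP$ with infinite support form a set with non-empty interior. So every polynomial identity in $x$ and the moments that follows from our assumptions holds for all values of the variables. In particular $K_{\mu,\delta_0}$ is the identity operator, so the coefficient of $x^n$ in $F_n$, which is a constant, equals $1$. Likewise \eqref{CK} is an identity of operators, which at $\mu=\delta_0$ gives the second part of \eqref{KT}. The first part follows from \eqref{A1}.

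If $f\ge0$ and $x\in\R$, then $(K_{\mu',\nu}f)(x)\ge0$ for $\mu'=(1-\eps)\mu+\eps\delta_x$. Now let $\eps\to0$.
\end{proof}

For $p\in\R$ and a linear functional $\mu$ with $\mu(1)=1$, define
\begin{equation}\label{D}
(D_\mu f)(x)=pf'(x)+(1-p)\int\frac{f(x)-f(y)}{x-y}\,\mu(dy).
\end{equation}
The quotient is a polynomial, equal to $f'(x)$ at $y=x$, and the integral stands for the action of $\mu$ in the variable $y$.

The next result is the source of rigidity. A finitely supported measure $\nu$ lies on the boundary of the cone of positive functionals. The curve $x\mapsto (T_\nu\,\cdot)(x)$ stays in this cone and passes through $\nu$, so it is tangent to the boundary there. This leaves only one free constant.

\begin{proposition}\label{P-key}
For every Markov convolution there is $p\in\R$ such that for all $\nu\in\calP$ and all polynomials $f$
\begin{equation}\label{key}
(T_\nu f)'(0)=\nu(D_\nu f).
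\end{equation}
\end{proposition}
\begin{proof}
We have $\nu(D_\nu x^3)=(2+p)m_2+(1-p)m_1^2$. Choose $p$ so that $2+p$ is the coefficient of $m_2$ in $(T_\nu x^3)'(0)$. Let $\Delta_\nu(f)$ be the difference of the two sides of \eqref{key}. Then $\Delta_n=\Delta_\nu(x^n)$ is a homogeneous polynomial of degree $n-1$ in the moments of $\nu$, and $\Delta_0=\Delta_1=0$.

Suppose that a polynomial $Q$ vanishes on the support of $\nu$. For $g\ge0$, the polynomial $T_\nu(Q^2g)$ is non-negative and vanishes at $0$, so its derivative at $0$ is zero. Also $\nu(D_\nu(Q^2g))=0$, by \eqref{D}. Every polynomial is a difference of two squares, so $\Delta_\nu(Q^2g)=0$ for all $g$.

Let $n\ge2$, $r=\lfloor n/2\rfloor$, and assume that $\Delta_j=0$ for $j<n$. Taking $Q$ monic of degree $r$ and $g=x^{n-2r}$, we see that $\Delta_n$ vanishes on all measures supported on at most $r$ points.

We claim that $\Delta_n$ depends only on $m_1,\dots,m_{2r-1}$. For $n=2r$ this follows from homogeneity. For $n=2r+1$ we must show that the constant coefficient of $m_{2r}$ is zero. If $r=1$, this is our choice of $p$. If $r\ge2$, then $\Delta_n$ vanishes at $(1-\eps)\delta_0+\eps\delta_1$. All moments of this measure equal $\eps$, so the coefficient in question is the coefficient of $\eps$, and hence is zero.

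By Gauss quadrature, every $\nu\in\calP$ shares its first $2r-1$ moments with a measure supported on at most $r$ points. Thus $\Delta_n=0$.
\end{proof}

If $T$ is given by \eqref{TH} and $m_n=(Tx^n)(0)$, then equation \eqref{key} reads
\begin{equation}\label{key+}
[x^1](\x+H)^N1=pNm_{N-1}+(1-p)\sum_{i+j=N-1}m_im_j,\qquad N\ge1.
\end{equation}
We now exhibit solutions of this equation. Put
$$d_n=1+(n-1)p,\qquad d_n!=d_1d_2\cdots d_n,\qquad d_0!=1,$$
and $D=D_{\delta_0}$, so that $D1=0$ and $Dx^n=d_nx^{n-1}$ for $n\geq 1$. For $p=0$, the operator $\x+R(D)$ below is Voiculescu's canonical random variable \cite{Voi86}, and \eqref{inter} is familiar from \cite{Voi00,Ans04}. For $0<p<1$ the numbers $\kappa_n$ are, up to normalization, the cumulants of \cite{BCG,MP}.

\begin{lemma}\label{L-model}
Let $0\le p\le1$. For every linear functional $\mu$ with $\mu(1)=1$ there is a unique formal series
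$$R_\mu(\zeta)=\sum_{k\ge0}\kappa_{k+1}(\mu)\frac{\zeta^k}{d_k!}$$
such that the operator $U_\mu f=f(\x+R_\mu(D))1$ satisfies $(U_\mu f)(0)=\mu(f)$. The difference $\kappa_n-m_n$ is a homogeneous polynomial of degree $n$ in $m_1,\dots,m_{n-1}$. Moreover,
\begin{gather}
DU_\mu=U_\mu D_\mu,\qquad (U_\mu f)'(0)=\mu(D_\mu f),\label{inter}\\
U_\mu^{-1}U_{\mu'}f=f\big(\x+(R_{\mu'}-R_\mu)(D_\mu)\big)1.\label{UU}
\end{gather}
\end{lemma}
\begin{proof}
The entries of $H=R_\mu(D)$ are
\begin{equation}\label{entries}
H_{n-k,n}=\frac{d_n!}{d_k!\,d_{n-k}!}\,\kappa_{k+1}.
\end{equation}
Summing over paths, we see that $(U_\mu x^n)(0)-\kappa_n$ is a homogeneous polynomial of degree $n$ in $\kappa_1,\dots,\kappa_{n-1}$, where $\kappa_j$ has degree $j$. This proves the first two assertions.

From \eqref{D} we get $(D_\mu\x-\x D_\mu)f=pf+(1-p)\mu(f)$. Since $D$ commutes with $R_\mu(D)$, the commutator of $U_\mu^{-1}DU_\mu$ with $\x$ is $U_\mu^{-1}(D\x-\x D)U_\mu$, which also maps $f$ to $pf+(1-p)\mu(f)$. Both $D_\mu$ and $U_\mu^{-1}DU_\mu$ annihilate $1$, so they are equal. Since $(Dg)(0)=g'(0)$, this proves \eqref{inter}. Finally, $K=U_\mu^{-1}U_{\mu'}$ satisfies
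$$K\x K^{-1}=U_\mu^{-1}(\x+R_{\mu'}(D))U_\mu=\x+(R_{\mu'}-R_\mu)(D_\mu),$$
which gives \eqref{UU}.
\end{proof}

\begin{proposition}\label{P-rigid}
Let $0\le p\le1$. Suppose that $H$ does not raise degrees, that $H_{0,1}\ne0$, and that $tH$ satisfies \eqref{key+} for infinitely many $t$. Then $H=R(D)$, where $R(\zeta)=\sum_kH_{0,k}\zeta^k/d_k!$.
\end{proposition}
\begin{proof}
Subtracting a multiple of the identity from $H$ amounts to translating the argument of $f$, which preserves \eqref{key}. So we may assume that $H_{0,0}=0$. The operator $\widetilde H=R(D)$ then has the same row $0$ as $H$, has zero diagonal, and $\widetilde H_{n-1,n}=d_nH_{0,1}\ne0$. By assumption and by \eqref{inter}, both $tH$ and $t\widetilde H$ satisfy \eqref{key+} as an identity of polynomials in $t$.

Suppose that the columns $0,\dots,n-1$ of $H$ and $\widetilde H$ agree, where $n\geq 1$. Fix $j\ge1$ and consider the coefficient of $t^j$ in \eqref{key+} with $N=n+j$. The paths on the right hand side have at most $n-1$ rises, so they use only the columns that agree. The paths on the left hand side have $n$ rises. Those that do not reach level $n$ again use only these columns. A path of non-zero weight that reaches level $n$ must begin with $n$ rises, because the diagonal entries below level $n$ vanish. These paths have total weight $(H^j)_{1,n}$. Therefore
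$$(H^j)_{1,i}=(\widetilde H^j)_{1,i}\qquad\text{for all } j\ge0,\ i\le n.$$
Expanding $H^j=H^{j-1}H$ we get
$$\sum_{i=1}^n(\widetilde H^{j-1})_{1,i}\,(H_{i,n}-\widetilde H_{i,n})=0,\qquad j=1,\dots,n.$$
The entry $(\widetilde H^{j-1})_{1,i}$ is zero for $i<j$ and non-zero for $i=j$. So this system is non-singular, and the columns with index $n$ agree too.
\end{proof}

Positivity will be used twice more, in the following infinitesimal form.

\begin{lemma}\label{L-inf}
Let $H_\eps$ be operators that do not raise degrees, with $H_\eps=\eps H'+o(\eps)$ entrywise as $\eps\downarrow0$. Suppose that $K_\eps f=f(\x+H_\eps)1$ is non-negative whenever $f$ is. Then for every $\xi\in\R$ the functional $g\mapsto\big(H'((x-\xi)g)\big)(\xi)$ is positive.
\end{lemma}
\begin{proof}
Since $K_\eps(\x-\xi)=(\x-\xi+H_\eps)K_\eps$, for $g\ge0$ we have
$$0\le \big(K_\eps((x-\xi)^2g)\big)(\xi)=\big(H_\eps K_\eps((x-\xi)g)\big)(\xi).$$
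Divide by $\eps$ and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{P-range}
If a Markov convolution has linear regressions, then the constant in \eqref{key} satisfies $0\le p\le1$, and $T_\nu=U_\nu$ for all $\nu\in\calP$.
\end{proposition}
\begin{proof}
Write $T_\nu\x T_\nu^{-1}=\x+H_\nu$, $K=K_{\mu,\nu}$, and $K'=K_{\mu\cv\nu,\nu}$. Multiplying \eqref{LR} by $f(S_2)$ and conditioning on $S_0$, we get
\begin{equation}\label{LR-op}
2K\x K'=\x KK'+KK'\x .
\end{equation}
By \eqref{KT} this is equivalent to $2H_{\mu\cv\nu}=H_\mu+H_{\mu\cv\nu\cv\nu}$. Hence
\begin{equation}\label{affine}
H_{\mu\cv\nu^{\cv N}}=H_\mu+N(H_{\mu\cv\nu}-H_\mu),\qquad H_{\nu^{\cv N}}=NH_\nu .
\end{equation}

The entry $(H_\nu)_{n-k,n}$ is a homogeneous polynomial of degree $k+1$ in the moments. Put $r_n=(H_\nu)_{0,n-1}$. The sum over paths shows that $r_n-m_n$ depends only on lower moments, so we can use the $r_n$ as variables in place of the $m_n$. By \eqref{affine}, multiplying all $r_n$ by $N$ multiplies every entry by $N$. So the entries are linear in these variables, and
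$$(H_\nu)_{n-k,n}=h_{k,n}r_{k+1}$$
for some constants $h_{k,n}$, with $h_{k,k}=1$.

Put $e_0=0$, $e_n=h_{1,n}$, and $s_n=e_1+\dots+e_n$. Lemma \ref{L-inf}, applied with $\xi=1$ to $\nu=\frac12(\delta_{\sqrt\eps}+\delta_{-\sqrt\eps})$, shows that
$$\pi(x^n)=e_{n+1}-e_n$$
defines a positive functional, with $\pi(1)=1$.

We now set $r_1=0$ and compare coefficients in \eqref{key+}. For $k\ge1$, the coefficient of $r_{k+1}$ at $N=k+2$ gives $1+h_{k,k+1}=2+kp$. In particular $e_2=1+p$. The coefficient of $r_2^2$ at $N=5$ gives
$$(1+e_2)^2+e_2e_3=(2+3p)(1+e_2)+1-p,$$
that is, $(1+p)e_3=(1+p)(1+2p)$. If $p\ne-1$, then $\pi(x)=\pi(x^2)=p$. Thus $p^2\le p$, and $0\le p\le1$.

Suppose that $p=-1$, so that $e_2=0$ and $h_{k,k+1}=1-k$. For $k\ge2$ consider the coefficient of $r_2r_{k+1}$ at $N=k+4$. On the left hand side, the paths in which the fall of size $1$ comes first contribute $s_{k+1}+(1-k)s_{k+2}$, and the other paths contribute $2-k$. The coefficient of $r_2r_{k+1}$ in $m_{k+3}$ is $s_{k+1}+2-k$. Therefore
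$$s_{k+1}+(1-k)s_{k+2}+2-k=-k(s_{k+1}+2-k)+4 .$$
Taking $k=2,3$ we get $e_4=2e_3-2$ and $e_5=3e_3-5$. Then $\pi(x^4-x^2+1)=-2$, which is impossible. This proves that $0\le p\le1$.

If $\nu$ is non-degenerate, then $(H_\nu)_{0,1}$ is its variance. By \eqref{affine} and Proposition \ref{P-key}, we can apply Proposition \ref{P-rigid} to $H_\nu$. Thus $T_\nu=U_\nu$. This is a polynomial identity, so it holds for all $\nu$.
\end{proof}

It remains to identify the operation $\cv$.

\begin{proposition}\label{P-add}
If a Markov convolution has linear regressions, then $R_{\mu\cv\nu}=R_\mu+R_\nu$ for all $\mu,\nu\in\calP$.
\end{proposition}
\begin{proof}
Write $\kappa=(\kappa_n)_{n\ge1}$. We have $\kappa(\mu\cv\nu)=\Phi(\kappa(\mu),\kappa(\nu))$, where $\Phi_n$ is a homogeneous polynomial of degree $n$. The map $\Phi$ is an associative operation on all real sequences, with identity $0$. By \eqref{affine}, $\Phi(u,v)=u+v+B(u,v)$ with $B$ linear in $v$. Also $\Phi(Mu,Nu)=(M+N)u$ for natural, and hence for real, $M$ and $N$. So $\Phi$ is a group law with inverse $u\mapsto-u$. The identity $\Phi(u,v)=-\Phi(-v,-u)$ gives $B(u,v)=B(-v,u)$. Thus $B$ is bilinear and antisymmetric:
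$$B_n(u,v)=\sum_{i+j=n}\lambda_{ij}u_iv_j,\qquad\lambda_{ij}=-\lambda_{ji},\quad i,j\ge1 .$$
We have to show that all $\lambda_{ij}$ vanish.

For $\nu=(1-\eps)\delta_0+\eps\delta_a$ we have $\kappa_n(\nu)=\eps a^n+O(\eps^2)$. Put
$$v_n=a^n+\sum_{i+j=n}\lambda_{ij}\kappa_i(\mu)a^j,\qquad V(\zeta)=\sum_{k\ge0}v_{k+1}\frac{\zeta^k}{d_k!}.$$
By \eqref{KT}, \eqref{UU} and Lemma \ref{L-inf}, the functional
$$\pi_\xi(g)=\big(V(D_\mu)((x-\xi)g)\big)(\xi)$$
is positive for all $\mu\in\calP$ and $a,\xi\in\R$. We consider two cases.

\emph{Case $p>0$.} Let $(f_\xi)$ be polynomials of bounded degree such that $f_\xi\to0$ and $f_\xi(\xi+\cdot)\to F$ coefficientwise as $\xi\to\infty$. Since $\mu$ has compact support, \eqref{D} shows that $(D_\mu f_\xi)$ has the same properties, with $pF'$ in place of $F$. We apply this to
$$f_\xi(x)=(x-\xi)g(x-\xi)(x/\xi)^{2M},$$
where $g\ge0$ and $2M>\deg g+1$. In the limit, positivity of $\pi_\xi$ gives $\big(V(p\frac{d}{dx})(xg)\big)(0)\ge0$. So the functional $x^n\mapsto\omega_nv_{n+2}$ is positive, where $\omega_n=p^{n+1}(n+1)!/d_{n+1}!>0$.

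Now replace $\mu$ by $\mu^{\cv N}$, divide by $N$, and let $N\to\infty$. We find that
$$x^n\mapsto\omega_n\sum_{i+j=n+2}\lambda_{ij}\kappa_i(\mu)a^j$$
is positive. It vanishes at $1$ because $\lambda_{11}=0$, so it is zero. As $\mu$ and $a$ are arbitrary, all $\lambda_{ij}$ vanish.

\emph{Case $p=0$.} Let $G_\mu(z)=\sum_{n\geq 0} m_n(\mu)z^{-n-1}$. As formal series in $1/z$ we have $D_\mu(z-x)^{-1}=G_\mu(z)(z-x)^{-1}$, and therefore
\begin{equation}\label{pi0}
\sum_{n\ge0}\pi_0(x^n)z^{-n-1}=\sum_{k\ge1}v_{k+1}G_\mu(z)^k .
\end{equation}
The limit of $\pi_0/a$ as $a\downarrow0$ is positive and vanishes at $1$, so it is zero. By \eqref{pi0}, this gives $\lambda_{i1}=0$ for all $i$.

Next fix $a,b\ne0$ and put $C_n=\sum_{i+j=n}\lambda_{ij}b^ia^j$. Then $C_2=C_3=C_4=0$ and
$$C_5=\lambda_{32}a^2b^2(b-a),\qquad C_6=\lambda_{42}a^2b^2(b^2-a^2).$$
For $\mu=(1-\eta)\delta_0+\eta\delta_b$, the right hand side of \eqref{pi0} is
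$$\frac{a^2}{z-a}+\eta\Big(\frac{a^2bz}{(z-a)^2(z-b)}+\sum_{k\ge1}C_{k+1}z^{-k}\Big)+O(\eta^2).$$
Let $C$ be the functional $x^n\mapsto C_{n+2}$. We evaluate $\pi_0$ at $(x-a)^2g$, using residues for the two rational terms, divide by $\eta a^2b^2$, and let $\eta\to0$. This shows that
$$\ell(g)=g(b)+(ab)^{-2}C\big((x-a)^2g\big)$$
is a positive functional. We have $\ell(1)=1$, $\ell(x)=b+\lambda_{32}(b-a)$, and
$$0\le\ell(x^2)-\ell(x)^2=(\lambda_{42}-2\lambda_{32})(b^2-a^2)-\lambda_{32}^2(b-a)^2 .$$
Taking $a=-b$ we get $\lambda_{32}=0$. Since $b^2-a^2$ takes both signs, also $\lambda_{42}=0$. So $\ell((x-b)^2)=0$, and the Cauchy--Schwarz inequality gives $\ell(g)=g(b)$ for all $g$. Thus $C$ vanishes on the multiples of $(x-a)^2$, as well as at $1$ and $x$. Hence $C=0$ for all $a,b\ne0$, and all $\lambda_{ij}$ vanish.
\end{proof}

\section{Markov convolutions with linear regressions}
Fix $0\le p\le1$. For linear functionals $\mu,\nu$ with $\mu(1)=\nu(1)=1$, define the functional $\mu\boxplus_p\nu$ and the operator $P_{\mu,\nu}$ by
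\begin{equation}\label{def}
R_{\mu\boxplus_p\nu}=R_\mu+R_\nu,\qquad
P_{\mu,\nu}f=U_\mu^{-1}U_{\mu\boxplus_p\nu}f=f\big(\x+R_\nu(D_\mu)\big)1 .
\end{equation}
By the previous section these are the only candidates. We now show that $P_{\mu,\nu}$ is indeed given by a transition probability.

In the next two lemmas $0<p<1$, $c=(1-p)/p$, and $\nu=\sum_j\nu_j\delta_{b_j}$ is non-degenerate with finite support. Let $\HH$ be the open upper half-plane. For $\mu\in\calP$ and $z\in\HH$ put
$$G_\mu(z)=\int\frac{\mu(dy)}{z-y},\qquad g_\mu(z)=\exp\Big(-c\int\log(z-y)\,\mu(dy)\Big).$$
Let $Z=\sum_jW_jb_j$, where $(W_j)$ has the Dirichlet distribution with parameters $(c\nu_j)$. We use the classical formula
\begin{equation}\label{MK}
E(z-Z)^{-c}=\prod_j(z-b_j)^{-c\nu_j}=g_\nu(z),
\end{equation}
which is the finite case of the Markov--Krein identity, see \cite{CR}.

\begin{lemma}\label{L-Cauchy}
For $\mu\in\calP$, $x\in\R$, and $z\in\HH$ of large modulus,
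\begin{equation}\label{Cauchy}
\sum_{n\ge0}\frac{(P_{\mu,\nu}x^n)(x)}{z^{n+1}}=\frac{E\big(g_\mu(z-Z)/(z-Z-x)\big)}{E\,g_\mu(z-Z)} .
\end{equation}
\end{lemma}
\begin{proof}
We compute with formal series $z^{-c}\sum_{n\ge n_0}f_n(x)z^{-n}$, where $f_n\in\R[x]$. Let $\psi=g_\mu(z)/(z-x)$. Since $pc=1-p$, we have
$$D_\mu\psi=\Big(\frac p{z-x}+(1-p)G_\mu(z)\Big)\psi=-p\,\partial_z\psi .$$
Let $\varphi$ be the formal series with $\varphi(0)=1$ and $p\varphi'=R_\nu\varphi$, and put $\Lambda=\varphi(-p\,\partial_z)$. Then $\Lambda z-z\Lambda=-R_\nu(-p\,\partial_z)\Lambda$. Applying $\Lambda$ to $(z-x)\psi=g_\mu$, we get
$$\big(z-\x-R_\nu(D_\mu)\big)\Lambda\psi=\Lambda g_\mu .$$
By \eqref{def}, the left hand side of \eqref{Cauchy} is therefore $\Lambda\psi/\Lambda g_\mu$.

For $\mu=\delta_0$ and $x=0$ this says that $\Lambda z^{-c-1}=G_\nu\,\Lambda z^{-c}$. Thus $\Lambda z^{-c}$ has the same logarithmic derivative and the same leading term as $g_\nu$, so the two are equal. By \eqref{MK}, $\Lambda=\sum_kE(-Z)^k\partial_z^k/k!$. Since $Z$ is bounded, \eqref{Cauchy} follows from Taylor's formula.
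\end{proof}

The next lemma is a half-plane counterpart of Ruscheweyh's convolution theorem for prestarlike functions \cite{Rus}. We give a direct proof, based on the boundary maximum principle in the form used by Jack \cite{Jack}.

\begin{lemma}\label{L-max}
Let $a_1,\dots,a_n>0$ have sum $c$. Then the function
$$u(z_1,\dots,z_n)=E\prod_{k=1}^n(z_k-Z)^{-a_k}$$
has no zeros in $\HH^n$, and each $w_k=-\partial_ku/(a_ku)$ has negative imaginary part there.
\end{lemma}
\begin{proof}
For $z_j\ne z_k$, partial fractions under the expectation show that, where $u\ne0$,
\begin{equation}\label{EPD}
\partial_jw_k=a_j\Big(w_kw_j+\frac{w_k-w_j}{z_k-z_j}\Big).
\end{equation}
Where $u\ne0$, put $\zeta_k=z_k-1/w_k$, allowing the value $\infty$, and
$$\phi_k=1-(z_k-\bar z_k)w_k=\frac{\bar z_k-\zeta_k}{z_k-\zeta_k}.$$
Then $|\phi_k|<1$ if and only if $\im\zeta_k<0$, and in this case $\im w_k<0$. Also $|\phi_k|=1$ if and only if $\zeta_k\in\R\cup\{\infty\}$. On the diagonal $z_1=\dots=z_n=z$, formula \eqref{MK} gives $u=g_\nu(z)\ne0$ and $w_k=G_\nu(z)$. As $\nu$ is non-degenerate, $\im(1/G_\nu(z))>\im z$. So $|\phi_k|<1$ on the diagonal.

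The closed discs $B_r=\{z:|z-\ii|\le r|z+\ii|\}$, $0\le r<1$, exhaust $\HH$. The set of $r$ such that $u\ne0$ and all $|\phi_k|<1$ on $B_r^n$ is an interval $[0,r_0)$ with $r_0>0$. We need to show that $r_0=1$. Suppose not, and let $B=B_{r_0}$ have Euclidean center $o$.

In the interior of $B^n$ we have $|w_k|\le1/\im z_k$, so $\log|u|$ is bounded there. Hence $u\ne0$ on $B^n$, all $|\phi_k|\le1$ on $B^n$, and for some $k$ we have $|\phi_k|=1$ at some point of $B^n$. Fix this $k$, and choose such a point with the fewest coordinates different from $z_k$. It is not on the diagonal, so $z_j\ne z_k$ for some $j$.

As a function of the $j$-th variable, $\phi_k$ is holomorphic near $B$. It is not constant, since otherwise we could replace $z_j$ by $z_k$. So $z_j\in\partial B$. At $z_j$ the tangential derivative of $\log|\phi_k|$ vanishes, and by Hopf's lemma the outward normal derivative is positive. This means that
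$$\Theta=(z_j-o)\,\partial_j\phi_k/\phi_k$$
is a positive real number.

Write $\zeta=\zeta_k\in\R\cup\{\infty\}$. From \eqref{EPD} we get $\Theta=2a_j(\im z_k)\,\ii\alpha\beta$, where for finite $\zeta$
$$\alpha=\frac{z_j-o}{z_j-z_k}-\frac{z_j-o}{z_j-\zeta},\qquad
\beta=\frac{(z_j-\zeta)\big(1-w_j(z_j-\zeta)\big)}{|z_k-\zeta|^2},$$
and for $\zeta=\infty$ we have $\alpha=(z_j-o)/(z_j-z_k)$ and $\beta=-w_j$. In particular $\beta\ne0$.

For $y\ne z_j$, the real part of $(z_j-o)/(z_j-y)$ is at least $\frac12$ exactly when $y\in B$. Since $z_k\in B$ and $\zeta\notin B$, we get $\re\alpha>0$. Next, $\zeta_j$ lies in the closed lower half-plane or is $\infty$. This gives $\im\beta>0$: for $\zeta=\infty$ because $w_j=1/(z_j-\zeta_j)$, and for finite $\zeta$ because
$$\frac1{|z_k-\zeta|^2\beta}=\frac1{z_j-\zeta}+\frac1{\zeta-\zeta_j}.$$
But $\Theta>0$ makes $\ii\beta$ a positive multiple of $\bar\alpha$, so $-\im\beta=\re(\ii\beta)>0$. This contradiction ends the proof.
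\end{proof}

\begin{proposition}\label{P-pos}
Let $0\le p\le1$, and let $I,I'$ be compact intervals of positive length that carry $\mu,\nu\in\calP$ respectively. For every $x\in I$ there is a unique probability measure $P_{\mu,\nu}(x,dy)$ on $I+I'$ such that for all polynomials $f$
\begin{equation}\label{trans}
\int f(y)\,P_{\mu,\nu}(x,dy)=\big(f(\x+R_\nu(D_\mu))1\big)(x).
\end{equation}
\end{proposition}
\begin{proof}
The right hand side is continuous in $p$ and in the moments, and the probability measures on $I+I'$ form a weakly compact set. So we may assume that $0<p<1$, that $\nu$ is non-degenerate with finite support, and that $\mu=\sum_{k=1}^n\mu_k\delta_{y_k}$ with all $\mu_k>0$ and $y_1=x$.

Take $a_k=c\mu_k$ in Lemma \ref{L-max}. The right hand side of \eqref{Cauchy} is then $w_1(z-y_1,\dots,z-y_n)$. This function is holomorphic in $\HH$, has negative imaginary part, and is asymptotic to $1/z$ at infinity. Hence it is the Cauchy--Stieltjes transform of a probability measure. By the formula in \eqref{Cauchy}, it extends analytically across $\R\setminus(I+I')$ with real values. So the measure is carried by $I+I'$, and its moments are as stated.
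\end{proof}

The measure $P_{\mu,\nu}(x,\cdot)$ is weakly continuous in $x$, so it is a transition probability. From \eqref{def} we get
$$\mu(P_{\mu,\nu}f)=(U_{\mu\boxplus_p\nu}f)(0)=(\mu\boxplus_p\nu)(f).$$
Thus $\mu\boxplus_p\nu\in\calP$, and \eqref{A1} holds. Equation \eqref{CK} is immediate from \eqref{def}. The $n$-th moment in \eqref{trans} is a homogeneous polynomial of degree $n$, which gives \eqref{SC} and \eqref{SM}. Additivity of $R$ gives \eqref{LR-op}, which for bounded random variables is equivalent to \eqref{LR}. Together with Propositions \ref{P-range} and \ref{P-add}, this proves the main result.

\begin{theorem}\label{T1}
Let $(\cv,K)$ satisfy \eqref{A1}--\eqref{LR}. Then there is $p\in[0,1]$ such that for all $\mu,\nu\in\calP$ we have $\mu\cv\nu=\mu\boxplus_p\nu$, and $K_{\mu,\nu}(x,\cdot)=P_{\mu,\nu}(x,\cdot)$ for $\mu$-almost all $x$. In particular, $\cv$ is commutative.

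Conversely, for every $p\in[0,1]$ formulas \eqref{def} and \eqref{trans} define a Markov convolution with linear regressions.
\end{theorem}

\begin{remark}
For centered laws $\kappa_4=m_4-(2+p)m_2^2$, so
$$m_4(\mu\boxplus_p\nu)=m_4(\mu)+(4+2p)\,m_2(\mu)m_2(\nu)+m_4(\nu).$$
Thus $p$ is unique, and one fourth moment determines the convolution and all of its transition probabilities.
\end{remark}

\begin{remark}
Let $0<p<1$. The operator $\Lambda$ in the proof of Lemma \ref{L-Cauchy} is multiplicative under $\boxplus_p$. So for finitely supported $\mu,\nu$ we have $g_{\mu\boxplus_p\nu}(z)=E(z-Z_\mu-Z_\nu)^{-c}$, where $Z_\mu,Z_\nu$ are independent and satisfy \eqref{MK}. This is the definition of the $c$-convolution of \cite{MP}, which is the $\gamma$-convolution of \cite{BCG} with $\gamma=c$.
\end{remark}

\section{$p$-L\'evy processes}
In this section $(X_t)_{t\ge0}$ is a process with laws $\mu_t$, normalized by
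\begin{equation}\label{cov}
E(X_t)=0,\qquad E(X_sX_t)=\min\{s,t\}.
\end{equation}
We assume that each $\mu_t$ has an exponential moment, that is, $Ee^{\eps|X_t|}<\infty$ for some $\eps=\eps(t)>0$. Then the finite-dimensional distributions are determined by moments, and polynomials are dense in their $L_2$ spaces \cite[Theorem 3.1.18]{DX}. Let $\calF_{\le s}$ and $\calF_{\ge u}$ be the $\sigma$-fields generated by the process on $[0,s]$ and on $[u,\infty)$.

We call $(X_t)$ a \emph{$p$-L\'evy process} if $R_{\mu_t}=tR$ for some series $R$, and for all polynomials $f$ and $0\le s<t$
\begin{equation}\label{levy}
E(f(X_t)|\calF_{\le s})=(P_{\mu_s,\mu_{t-s}}f)(X_s).
\end{equation}
By density of polynomials, such a process is Markov.

\begin{lemma}\label{L-growth}
For any linear functional $\mu$ with $\mu(1)=1$, the series $M(z)=\sum_{n\ge1}|m_n|z^n/n!$ has positive radius of convergence if and only if $L(z)=\sum_{n\ge1}|\kappa_n|z^n/n!$ does.
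\end{lemma}
\begin{proof}
Since $d_n/n$ is non-increasing, the numerical coefficient in \eqref{entries} is at most $\binom nk$, its value at $p=1$. For $p=1$ the $\kappa_n$ are the classical cumulants, see Section \ref{S-ends}. Summing over paths, we get the coefficientwise inequalities
$$M\preceq e^L-1,\qquad L\preceq M+(e^L-1-L).$$
The first gives one implication. By the second and by induction, $L$ is dominated by the solution of $L^*=M+e^{L^*}-1-L^*$ with $L^*(0)=0$. If $M$ converges near $0$, then so does $L^*$, by the implicit function theorem.
\end{proof}

\begin{proposition}\label{P-LK}
Let $0\le p\le1$. The formula
\begin{equation}\label{LK}
R(\zeta)=\sum_{k\ge1}\frac{\zeta^k}{d_k!}\int a^{k-1}\rho(da)
\end{equation}
gives a bijection between the laws of $p$-L\'evy processes satisfying \eqref{cov} and the probability measures $\rho$ with an exponential moment. For each such process, $X_t$ and $X_t^2-t$ are martingales, $\mu_t$ has infinite support for $t>0$, and for $0\le s<t<u$
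\begin{equation}\label{harness}
E(X_t|\calF_{\le s}\vee\calF_{\ge u})=\frac{u-t}{u-s}X_s+\frac{t-s}{u-s}X_u .
\end{equation}
\end{proposition}
\begin{proof}
For a $p$-L\'evy process, $\kappa_{n+2}(\mu_1)=\lim_{t\to0}m_{n+2}(\mu_t)/t$. This is a limit of moments of the probability measures $x^2\mu_t(dx)/t$, so by Hamburger's theorem it is the moment sequence of a probability measure $\rho$. By Lemma \ref{L-growth}, $\rho$ has an exponential moment, and so it is unique.

Conversely, let $\rho$ be given. For $N\geq 2$ choose $\rho_N\in\calP$ carried by $\{|a|\ge N^{-1/4}\}$, with moments converging to those of $\rho$. Complete the measure $\rho_N(da)/(Na^2)$ to a centered probability measure $\nu_N$ by adding one atom. This atom lies at distance $O(N^{-3/4})$ from $0$. So for $n\ge2$ both $Nm_n(\nu_N)$ and $N\kappa_n(\nu_N)$ tend to $m_{n-2}(\rho)$.

Let $(S^N_k)$ be the Markov chain which starts at $0$ and makes steps of type $\nu_N$ according to \eqref{trans}. By \eqref{def}, the joint moments of $(S^N_{\lfloor Nt\rfloor})_{t\ge0}$ converge to those prescribed by \eqref{levy} and \eqref{LK}. By Lemma \ref{L-growth} and the method of moments, the finite-dimensional distributions converge to those of a process with exponential moments. Density of polynomials gives \eqref{levy}. The law of this process is determined by its moments, hence by $\rho$.

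Put $P_{s,t}=P_{\mu_s,\mu_{t-s}}$. Then $P_{s,t}x=x$ and $P_{s,t}x^2=x^2+t-s$, which gives \eqref{cov} and the two martingales. Since $U_{\mu_t}\x U_{\mu_t}^{-1}=\x+tR(D)$ is affine in $t$, we have
\begin{equation}\label{harness-op}
P_{s,t}\,\x\,P_{t,u}=\frac{u-t}{u-s}\,\x P_{s,u}+\frac{t-s}{u-s}\,P_{s,u}\x .
\end{equation}
Density of polynomials and the Markov property now give \eqref{harness}.

Finally, suppose that $Q(X_t)=0$ for some $t>0$ and some monic $Q$ of degree $n$. Then $(P_{s,t}Q)(X_s)=0$ for $s<t$. So the Hankel determinant $\det(m_{i+j}(\mu_s))_{i,j=0}^n$ vanishes for $s<t$, and being a polynomial in $s$ it vanishes identically. But as $s\to\infty$, the moments of $X_s/\sqrt s$ converge to $((\x+D)^k1)(0)$. These are the moments of a Jacobi matrix with positive coefficients $d_k$, so their Hankel determinants are positive. This is a contradiction.
\end{proof}

The following characterization refers only to the process itself, and not to any convolution.

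\begin{theorem}\label{T2}
Let $0\le p\le1$. Let $(X_t)$ satisfy \eqref{cov} and have exponential moments, and let $(X_t')$ be an independent copy. Then $(X_t)$ is a $p$-L\'evy process if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] For $0<s<t$ and $n\ge1$, the law of $X_s$ has infinite support, and $E(X_t^n|\calF_{\le s})$ is a monic polynomial of degree $n$ in $X_s$.
\item[(ii)] The process has linear regressions \eqref{harness}.
\item[(iii)] If $0<s<t$ and polynomials $f_s,f_t$ satisfy $E(f_t(X_t)|\calF_{\le s})=f_s(X_s)$, then
$$p\,Ef_r'(X_r)+(1-p)\,E\frac{f_r(X_r)-f_r(X_r')}{X_r-X_r'}$$
takes the same value at $r=s$ and at $r=t$.
\end{enumerate}
\end{theorem}
\begin{proof}
The expression in (iii) is $\mu_r(D_{\mu_r}f_r)$. A $p$-L\'evy process satisfies (i) and (ii) by Proposition \ref{P-LK}. It satisfies (iii) by \eqref{inter}, because $U_{\mu_s}f_s=U_{\mu_t}f_t$.

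Conversely, assume (i)--(iii). By (i), for $0<s\le t$ there are unique unipotent operators $P_{s,t}$ with $E(f(X_t)|\calF_{\le s})=(P_{s,t}f)(X_s)$, and $P_{s,t}P_{t,u}=P_{s,u}$. By (ii) they satisfy \eqref{harness-op}. Put $W_t=P_{1,t}$ for $t\ge1$ and $W_t=P_{t,1}^{-1}$ for $0<t<1$, so that $P_{s,t}=W_s^{-1}W_t$. Then \eqref{harness-op} says that $W_t\x W_t^{-1}$ is affine in $t$. Thus $W_tf=f(\x+(t-1)H^*)1$ for an operator $H^*$ that does not raise degrees, and this formula also defines $W_0$. With $H=W_0^{-1}H^*W_0$ we get
$$T_tf:=\lim_{s\to0}P_{s,t}f=W_0^{-1}W_tf=f(\x+tH)1 .$$

By (i) and \eqref{cov}, $(X_t)$ is a martingale. So $E|X_s|^n\le(s\,EX_1^{2n-2})^{1/2}$ for $s\le1$, and all moments of $X_s$ of positive order tend to $0$ with $s$. We let $s\to0$ in the identities
$$\mu_t(f)=\mu_s(P_{s,t}f),\qquad\mu_t(D_{\mu_t}f)=\mu_s(D_{\mu_s}P_{s,t}f),$$
the second of which is (iii). This gives $\mu_t(f)=(T_tf)(0)$ and $\mu_t(D_{\mu_t}f)=(T_tf)'(0)$. So $tH$ satisfies \eqref{key+} for all $t>0$, and $H_{0,1}=1$ by \eqref{cov}. Proposition \ref{P-rigid} shows that $H=R(D)$. Hence $R_{\mu_t}=tR$, $T_t=U_{\mu_t}$, and $P_{s,t}=T_s^{-1}T_t=P_{\mu_s,\mu_{t-s}}$.
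\end{proof}

\begin{remark}
When $\mu_t(D_{\mu_t}f)=E(\xi_tf(X_t))$ for a square-integrable function $\xi_t$ of $X_t$, condition (iii) says that $E(\xi_s|X_t)=\xi_t$. For $p=1$ the variable $\xi_t$ is the score, and for $p=0$ it is Voiculescu's conjugate variable. In these two cases the necessity of (iii) is the well-known identity behind the classical and free Stam inequalities. The new part is sufficiency.
\end{remark}

\section{Special cases and examples}
\subsection{Classical and free convolution}\label{S-ends}
If $p=1$, then $D_\mu=\frac d{dx}$ for every $\mu$. With $\varphi'=R_\nu\varphi$ and $\varphi(0)=1$, we have $\varphi(D)\x\varphi(D)^{-1}=\x+R_\nu(D)$. Thus $P_{\mu,\nu}=\varphi(D)$, and $\varphi$ is the moment generating function of $\nu$. So the $\kappa_n$ are the classical cumulants, $P_{\mu,\nu}(x,\cdot)=\delta_x*\nu$, and \eqref{LK} is Kolmogorov's representation of a square-integrable L\'evy process.

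If $p=0$, then $(w-x)^{-1}$ is an eigenfunction of $D_\mu$ with eigenvalue $G_\mu(w)$. Therefore
$$\int\frac{P_{\mu,\nu}(x,dy)}{z-y}=\frac1{w-x},\qquad\text{where } z=w+R_\nu(G_\mu(w)).$$
Taking $\mu=\delta_0$ and $x=0$, we see that $R_\nu$ is the $R$-transform. So $\boxplus_0$ is the free convolution, $w=w(z)$ is the subordination function, and $P_{\mu,\nu}$ is the transition probability of \cite[Theorem 3.1]{Biane}. The $0$-L\'evy processes are thus the classical versions of the normalized free L\'evy processes with exponential moments, and Theorem \ref{T2} becomes the criterion stated in the introduction.

\subsection{$p$-Brownian motion}
For $\rho=\delta_0$ we have $R(\zeta)=\zeta$. The monic orthogonal polynomials of $\mu_t$ satisfy
$$xQ_n(x)=Q_{n+1}(x)+t\,(1+(n-1)p)\,Q_{n-1}(x),\qquad n\ge1 .$$
For $p>0$ these are rescaled associated Hermite polynomials \cite{AW}. The law $\mu_1$ is the central limit law of $\boxplus_p$, compare \cite{BCG,MP}. It is bounded only for $p=0$. So the free convolution is the only Markov convolution with linear regressions whose central limit law has bounded support.

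The generator $A_t$ on polynomials is determined by $A_t1=0$ and $A_t\x-\x A_t=D_{\mu_t}$. Hence
$$A_tf(x)=\frac p2f''(x)+(1-p)\int\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2}\,\mu_t(dy).$$
For $p=0$ this is the generator found in \cite{Ans13}.

\subsection{$q$-Meixner processes}
Let $|q|<1$, $\theta\in\R$, $\tau\ge0$, and $[n]_q=1+q+\dots+q^{n-1}$. By \cite[Section 3]{BW05}, the $q$-Meixner process is a Markov process with laws $\mu_t\in\calP$, whose monic orthogonal polynomials satisfy
\begin{equation}\label{qM}
xQ_n(x,t)=Q_{n+1}(x,t)+\theta[n]_qQ_n(x,t)+(t+\tau[n-1]_q)[n]_qQ_{n-1}(x,t),
\end{equation}
and each $Q_n(X_t,t)$ is a martingale. The following result does not assume \eqref{LR}.

\begin{theorem}\label{T3}
Let $(\cv,K)$ be a Markov convolution. Suppose that for all $0<s<t$ the transition probability of a $q$-Meixner process with $|q|<1$ has the form $K_{\mu_s,\nu}$ for some $\nu=\nu_{s,t}\in\calP$. Then $q=0$.
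\end{theorem}
\begin{proof}
Let $p\in\R$ be the constant from Proposition \ref{P-key}. The measures $\mu_s$ have infinite support, so the martingale property and \eqref{KT} show that $T_{\mu_t}Q_n(\cdot,t)$ does not depend on $t$. By \eqref{key}, neither does $\mu_t(D_{\mu_t}Q_n(\cdot,t))$.

Let $t\to\infty$. By \eqref{qM}, the polynomials $t^{-n/2}Q_n(\sqrt t\,x,t)$ converge to the $q$-Hermite polynomials $h_n$, and the moments of $X_t/\sqrt t$ converge to those of their orthogonality measure $\gamma$. Thus
$$\mu_t(D_{\mu_t}Q_n(\cdot,t))=t^{(n-1)/2}\big(\gamma(D_\gamma h_n)+o(1)\big),$$
and so $\gamma(D_\gamma h_n)=0$ for $n\ge2$. By orthogonality, $\gamma(D_\gamma f)=\gamma(xf)$ for $f=h_n$ and every $n\ge0$, hence for all polynomials $f$. Taking $f=x^3$ and $f=x^5$ we get
$$m_4(\gamma)=2+p,\qquad m_6(\gamma)=5+7p+3p^2 .$$
On the other hand, $m_4(\gamma)=2+q$ and $m_6(\gamma)=5+6q+3q^2+q^3$. So $p=q$ and $q^3=q$, which gives $q=0$.
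\end{proof}

\subsection{The role of the assumptions}
Linearity of regression cannot be dropped from Theorem \ref{T1}. The transition probabilities defined by
$$\int\frac{K_{\mu,\nu}(x,dy)}{z-y}=\frac1{1/G_\nu(z)-x}$$
satisfy \eqref{A1}--\eqref{SM}. They realize the monotone convolution, which is not commutative; see \cite{FHS}. We do not know the list of all Markov convolutions without \eqref{LR}.

Positivity cannot be dropped either. Take any constants $h_{k,n}$ with $h_{k,k}=1$, use them in place of the numerical coefficients in \eqref{entries}, and add the resulting cumulants. This gives operators on polynomials that satisfy the algebraic form of \eqref{A1}--\eqref{LR}. The $q$-binomial coefficients give Nica's $q$-convolution \cite{Nica}. By Theorem \ref{T1}, such operators define a Markov convolution exactly when
$$h_{k,n}=\prod_{j=0}^{k-1}\frac{1+(n-1-j)p}{1+jp}\qquad\text{for some } p\in[0,1].$$

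\end{document}
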